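# Local minima of Fourier series in quantum machine learning: a sharp depth threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single-qubit data re-uploading circuit with $L$ layers can represent every real trigonometric polynomial of degree at most $L$ that is bounded by one. We study whether training can be trapped before it finds this representation. We prove that every local minimum of the least-squares error is at least as good as the best bounded trigonometric polynomial of degree $\lceil L/2\rceil$. The same holds for every convex loss, apart from the constant outputs $\pm1$. Signals of degree $K$ therefore have no spurious local minima when $L\ge 2K-1$. This threshold is exact, since $\cos Kx$ has a spurious local minimum at every depth from $K$ to $2K-2$. For almost all labels on at least $2L+1$ distinct inputs, every local minimum is global, with no extra layers.

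## I. INTRODUCTION

A quantum circuit that loads its input by Hamiltonian evolution outputs a finite Fourier series. Atchade-Adelomou and Larson [1] derive this form for their model and train it for trigonometric interpolation and classification. They report difficulty with high frequencies, which they address by adding layers.

The Fourier form tells us which functions a circuit can output. It does not tell us which ones training will find, because the coefficients depend on the gates in a nonconvex way. In this article we turn the Fourier form into a guarantee on all local minima, for one qubit and one input variable. A local minimum whose output has degree $m$ turns out to be optimal among all bounded series of degree $\lceil (L+m)/2\rceil$. No assumption is made on the size of the target or on the initial gates.

Section II gives the motivation and Section III reviews earlier work. Section IV fixes the learning problem, and Section V rewrites the circuit in a normal form. Section VI shows which Fourier coefficients can be moved near a given circuit. The main theorems are in Section VII, followed by a discussion in Section VIII and conclusions in Section IX.

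## II. MOTIVATION

When training stalls, the circuit may be at a true local minimum or in a region where progress is only slow. These cases call for different remedies. We want to know when the first can occur and how many layers rule it out.

## III. RELATED WORK

Data re-uploading was introduced in [2], and its Fourier description is due to [3, 4]. On one qubit the circuit is a generalized quantum signal processing (QSP) sequence. Its outputs are exactly the real trigonometric polynomials of degree at most $L$ bounded by one [5, 6]. We use two tools from that literature: Fejér–Riesz factorization, and products of elementary matrices that can be removed one layer at a time [7].

Two works are closest to ours.

1. Wang, Dong and Lin [8] study QSP with symmetric phases. They describe all global minima and prove strong convexity near a special starting point for targets of norm $O(1/L)$. They also find spurious local minima numerically in that restricted model.
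2. Poppel et al. [9] study the circuit considered here. They prove that, up to gauge, it has no spare directions where its Jacobian has full rank, and they relate its conditioning to the choice of Fejér–Riesz roots. In their experiments, training from random gates usually stalls at large depth.

To our knowledge, no earlier result bounds the loss at every local minimum of this circuit. Other quantum models can have many poor local minima [10, 11], and overparameterization is a known remedy [12]. Legat, Yuan and Parrilo [13] show that fitting a univariate sum of squares has no spurious local minima when the variables are the coefficients of the factors. Here the variables are gates, and spurious minima do occur.

A standard route to such results is to prove that the parameterization is open [14, 15]. Ours is not open where layers cancel, and those points are the main difficulty. We borrow from the study of deep linear networks [16] the idea of first moving a local minimum without changing its output. The cancellation of layers is the familiar reduction of a walk on the tree of $\mathrm{SL}_2$ [17].

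## IV. QUANTUM MACHINE LEARNING

### A. Feature map

The feature map is $F(x)=e^{-ix\beta H}$, where $\beta\neq0$ is fixed and $H$ is a one-qubit Hamiltonian with distinct eigenvalues. We absorb the eigenbasis of $H$ into the neighbouring gates, rescale $x$, and drop a global phase. Then
$$F=\operatorname{diag}(1,z),\qquad z=e^{ix}.$$

### B. The model

For $W=(W_0,\dots,W_L)\in \mathrm{SU}(2)^{L+1}$, let
$$U=W_LFW_{L-1}\cdots FW_0,\qquad f_W(x)=\langle0|U^\dagger ZU|0\rangle .\tag{1}$$
Let $\mathcal T_j$ be the real trigonometric polynomials of degree at most $j$, which we also view as Laurent polynomials in $z$. Let $\mathcal K_j=\{g\in\mathcal T_j:\|g\|_\infty\le1\}$. The set of outputs is $\mathcal K_L$ [5, 6].

### C. The error calculation

A *loss* is a convex function $\mathcal L:\mathcal T_L\to\mathbb R\cup\{+\infty\}$. The main example is the *least-squares error*
$$\mathcal L(f)=\mathbb E\,(f(x)-y)^2,\qquad y\in[-1,1],\tag{2}$$
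averaged over a finite sample or any distribution. Its square root, used in [1], has the same local minima.

A *local minimum* is a point $W$ with $\mathcal L(f_{W'})\ge\mathcal L(f_W)$ for all $W'$ near $W$. It is *spurious* if it is not global.

### D. Limitations of the framework

The gates range over all of $\mathrm{SU}(2)$, as in [9]. The results carry over to any coordinates that map open sets to open sets, such as normalized quaternions. They do not cover Euler angles at their singular points, restricted gate sets, or trainable $\beta$.

## V. IMPLEMENTATION

### A. The circuit as a word

For a line $v\in\mathbb{CP}^1$, let $J_v=|v\rangle\langle v|$ and $E_v=I-J_v+zJ_v$. Put
$$e=|0\rangle,\qquad v_0=W_L\cdots W_0|0\rangle,\qquad v_j=W_L\cdots W_j|1\rangle\quad(1\le j\le L).$$
Then
$$p:=\tfrac12(1+f_W)=|\langle e|\psi\rangle|^2,\qquad \psi=E_{v_L}\cdots E_{v_1}|v_0\rangle .\tag{3}$$
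The map $W\mapsto(v_0,\dots,v_L)$ is continuous, open and onto $(\mathbb{CP}^1)^{L+1}$. We may therefore study local minima in these variables. We call $v_1,\dots,v_L$ the *letters* of a *word* with input $v_0$.

### B. Normal form

Since $E_{v^\perp}E_v=zI$, adjacent orthogonal letters can be deleted without changing $p$. Delete such *pairs* until none remain, and let $k$ be their number. In the original word, a pair encloses only other pairs.

Split the surviving letters into three parts.

- The *initial holds* are the longest initial run of letters in $\{v_0,v_0^\perp\}$.
- The *final holds* are the longest final run of the remaining letters in $\{e,e^\perp\}$.
- The *middle letters* $u_1,\dots,u_m$ are the rest.

Adjacent surviving letters are not orthogonal. Hence all initial holds are equal, and so are all final holds. If there are $h$ holds in total, set
$$D=L-m=2k+h,\qquad R=k+h\ge\lceil D/2\rceil.\tag{4}$$

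**Lemma 1.** Let $(P^\circ,Q^\circ)^T=E_{u_m}\cdots E_{u_1}|v_0\rangle$. Then $\psi=(z^iP^\circ,z^{i'}Q^\circ)^T$ for some $0\le i,i'\le D$, and $f_W$ has degree $m$. If $f_W\not\equiv\pm1$, both $P^\circ$ and $Q^\circ$ have degree exactly $m$ and nonzero constant term.

*Proof.* Pairs and holds only multiply components by powers of $z$. For $m\ge1$, the top and constant coefficients of $(P^\circ,Q^\circ)^T$ are
$$|u_m\rangle\langle u_m|u_{m-1}\rangle\cdots\langle u_1|v_0\rangle,\qquad |u_m^\perp\rangle\langle u_m^\perp|u_{m-1}^\perp\rangle\cdots\langle u_1^\perp|v_0\rangle .$$
All their components are nonzero, because $u_1\notin\{v_0,v_0^\perp\}$ and $u_m\notin\{e,e^\perp\}$. So $p=|P^\circ|^2$ has degree $m$. For $m=0$ we have $p=|\langle e|v_0\rangle|^2$, and $f_W\not\equiv\pm1$ means $v_0\notin\{e,e^\perp\}$. ∎

Let us give each pair and each hold an *axis* $c$:

- for a pair, its first letter;
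- for an initial hold, the line orthogonal to it;
- for a final hold, the letter itself.

We write $N_c=|c\rangle\langle c^\perp|$. **The axes of the pairs can be changed freely without changing the output.** We always take them distinct, mutually non-orthogonal, and different from $v_0,v_0^\perp,e,e^\perp$. This is an open and dense condition.

## VI. FOURIER SERIES NEAR A GIVEN CIRCUIT

Throughout this section we fix a word with output $f\not\equiv\pm1$. We show that each pair and each hold gives control of one Fourier coefficient beyond degree $m$. The control need not appear at first order, so we work with rescaled limits.

### A. A family of perturbations

Let $\omega=(v_0,u_1,\dots,u_m)$ vary near its given value $\omega^\circ$. We treat $v_0$ as a unit vector, so $\omega$ has real dimension $2m+3$. The initial holds follow $v_0$, remaining equal to $v_0$ or to $v_0^\perp$.

Give one complex parameter $t_\ell$ to each hold and to the second letter of each pair. These form a vector $t\in\mathbb C^R$. Replace the projector $J$ of such a letter by $SJS^{-1}$, where, in the frame $(c,c^\perp)$ of its axis,
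$$S=\begin{pmatrix}1&t_\ell\\-\lambda\bar t_\ell&1\end{pmatrix},\qquad 0\le\lambda\le1.$$
For $\lambda=1$ we obtain a valid circuit. For $\lambda=0$ the dependence on $t$ is holomorphic.

Let $\mathcal U$ be the product of the $L$ perturbed factors, and put $p=\operatorname{tr}(J_e\,\mathcal UJ_{v_0}\mathcal U^{-1})$. For $1\le j\le D$, let $\gamma_j(\omega,t,\lambda)$ be the coefficient of $z^{-(m+j)}$ in $p$. These coefficients vanish at $t=0$.

We group the factors into *blocks*, using the operation
$$\operatorname{sh}(Y)=\begin{pmatrix}Y_{11}&z^{-1}Y_{12}\\ zY_{21}&Y_{22}\end{pmatrix}$$
in the frame of the block's axis. Below, $E'$ is the perturbed factor, and $G$ is a possibly empty product of consecutive pair blocks.

- A pair enclosing $G$ gives the block $z^{-1}E'GE_c=S\operatorname{sh}(Y)$, with $Y=S^{-1}G$. It has determinant one.
- Put $\Pi_0=J_{v_0}$. The $i$-th initial hold, preceded by $G$, gives $\Pi_i=E'G\Pi_{i-1}G^{-1}E'^{-1}=S\operatorname{sh}(Y)S^{-1}$, with $Y=S^{-1}G\Pi_{i-1}G^{-1}S$.
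- Put $M_0=J_e$. The $i$-th final hold from the end, followed by $G$, gives $M_i=E'^{-1}G^{-1}M_{i-1}GE'=S\operatorname{sh}(Y)S^{-1}$, with $Y=S^{-1}G^{-1}M_{i-1}GS$.

The *sub-blocks* of a block are those appearing in its $Y$. The constants $\Pi_0$ and $M_0$ do not count as blocks. The *size* of a block is the number of parameters it contains, including its own. If they all vanish, the block is a constant $B^\circ$, equal to $I$, $J_{v_0}$ or $J_e$.

Let $\Pi$ and $M$ be the last $\Pi_i$ and $M_i$, and let $G_0,\dots,G_m$ be the products of pair blocks before, between and after the middle letters. Then
$$z^mp=\operatorname{tr}\big(M\,\mathcal A\,\Pi\,z^m\mathcal A^{-1}\big),\qquad \mathcal A=G_mE_{u_m}\cdots G_1E_{u_1}G_0.\tag{5}$$
We call the blocks in (5) *outer*. Their sizes add up to $R$.

### B. Rescaled limits

For a Laurent polynomial $X=\sum_jX_jz^{-j}$, put $\rho(X)=\max_{j\ge1}\|X_j\|^{1/j}$. Consider a sequence with $\omega\to\omega^\circ$, $t\to0$ and $\lambda\in[0,1]$ arbitrary. We pass to subsequences freely. In particular, each $t_\ell$ is either always zero or never zero.

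Suppose the coefficients of $X$ converge, $\varepsilon\to0$ and $\rho(X)\le\varepsilon$. Substituting $z=\varepsilon/w$ then gives a subsequence converging to a polynomial in $w$, which we call a *limit at scale $\varepsilon$*. Limits respect products. At scale $\varepsilon=\rho(X)>0$, the limit is nonconstant.

**Lemma 2.** Let $c_1,\dots,c_l$ be distinct lines, none equal to $c^\perp$. Let $\varphi_i$ be polynomials with $\varphi_i(0)=0$, not all zero, and put
$$\hat G=(I+\varphi_lN_{c_l})\cdots(I+\varphi_1N_{c_1}).$$
Then $\hat G_{12}=\langle c|\hat G|c^\perp\rangle$ is nonzero, vanishes at $0$, and has degree $\sum_{\varphi_i\ne0}\deg\varphi_i$.

*Proof.* Discard the factors with $\varphi_i=0$. The top coefficient is the product of the leading coefficients of the $\varphi_i$ and of
$$\langle c|c_l\rangle\langle c_l^\perp|c_{l-1}\rangle\cdots\langle c_1^\perp|c^\perp\rangle\ne0.\qquad∎$$

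**Lemma 3.** Let $B$ be a block of size $r$ and axis $c$, whose parameters are not all zero. Then $\rho(B)>0$. Every limit of $B$ at a scale $\varepsilon\ge\rho(B)$ has the form $B^\circ+\varphi(w)N_c$, with $\varphi(0)=0$ and $\deg\varphi\le r$.

For a hold, $B^\circ$ is a diagonal projector in the frame $(c,c^\perp)$. Its limit can then also be written as $(I\pm\varphi N_c)B^\circ(I\pm\varphi N_c)^{-1}$.

*Proof.* We use induction on $r$. Since $S\to I$, it suffices to consider $\operatorname{sh}(Y)$.

If only the block's own parameter $t_\ell$ is nonzero, then $Y$ is constant and $Y_{12}=\pm t_\ell/(1+\lambda|t_\ell|^2)\neq0$. The claim follows.

Otherwise, let $\varepsilon_0>0$ be the largest value of $\rho$ among the sub-blocks. By induction, $Y$ has a limit at scale $\varepsilon_0$. This limit is $\hat G$ for a pair and $\hat GB^\circ\hat G^{-1}$ for a hold, where $\hat G$ is as in Lemma 2 with total degree at most $r-1$.

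Its $(1,2)$ entry is $\hat G_{12}$ or $\pm\hat G_{11}\hat G_{12}$, and $\hat G_{11}(0)=1$. In both cases this entry has a nonzero coefficient at some $w^j$ with $1\le j\le r-1$. The operation $\operatorname{sh}$ moves that coefficient to order $j+1$. Hence, for a constant $\kappa>0$,
$$\varepsilon\ge\rho(B)\ge \kappa\,\varepsilon_0^{\,j/(j+1)}\ge \kappa\,\varepsilon_0^{\,(r-1)/r}.$$

So $\varepsilon_0=o(\varepsilon)$. Since $\|Y_j\|=O(\varepsilon_0^j)$ for $j\geq1$, the entries $Y_{11}$, $Y_{22}$ and $zY_{21}$ have constant limits at scale $\varepsilon$, namely the corresponding entries of $B^\circ$.

For $j\ge r$ we have $j>(j+1)(r-1)/r$, and therefore $\varepsilon_0^j=o(\varepsilon^{j+1})$. Thus the limit of $z^{-1}Y_{12}$ has degree at most $r$. Its constant term is zero because $Y\to B^\circ$. ∎

### C. Control of the high frequencies

For $t\ne0$, let $\varepsilon$ be the largest value of $\rho$ among the outer blocks. At this scale $E_u\to J_{u^\perp}$ and $zE_u^{-1}\to J_u$. By (5) and Lemma 3, the limit of $z^mp$ is
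$$\mathcal P=\operatorname{tr}\big(J_e\hat G_mJ_{u_m^\perp}\cdots J_{u_1^\perp}\hat G_0\,J_{v_0}\,\hat G_0^{-1}J_{u_1}\cdots J_{u_m}\hat G_m^{-1}\big).\tag{6}$$
Here $\hat G_j$ is a product of factors $I+\varphi_BN_c$, one for each pair block $B$ of $G_j$. If $\Pi$ is a block, it adds one factor on the right of $\hat G_0$. If $M$ is a block, it adds one on the left of $\hat G_m$.

Each $\varphi_B$ vanishes at $0$ and has degree at most the size of $B$. Not all of them are zero.

**Lemma 4.** For an open dense set of axes of the outer pairs, the following holds for all polynomials $\varphi_B$ with these degree bounds and $\varphi_B(0)=0$. If the coefficients of $w,\dots,w^R$ in $\mathcal P$ vanish, then every $\varphi_B$ is zero.

*Proof.* Give the coefficient of $w^j$ in $\varphi_B$ weight $j$. The $R$ equations are weighted homogeneous. They are also algebraic in the axes, since $N_c$ is a scalar multiple of $(c^{(1)},c^{(2)})^T(-c^{(2)},c^{(1)})$.

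Projection along a projective factor preserves Zariski-closed sets [18]. This applies after each variable of weight $j$ is written as a $j$-th power. So the axes that admit a nonzero solution form a Zariski-closed set, and it suffices to find one choice of axes that admits none.

*Reduction to one factor per group.* For $m\ge1$, take $\hat G_0,\dots,\hat G_m$ as groups of factors. For $m=0$, take two groups: the factor coming from $M$, and all the others. Groups may be empty.

Give each group a centre $c$. The first centre lies in $\{v_0,v_0^\perp\}$ and the last in $\{e,e^\perp\}$, each equal to the axis of the hold if there is one. For $0<j<m$, choose any centre other than $u_{j+1}$ and $u_j^\perp$.

In each group, fix distinct pair axes different from $c$ and $c^\perp$. Move them by $\Delta=\operatorname{diag}(1,\delta)$, written in the frame $(c,c^\perp)$. The axis of a hold does not move. The product of the group becomes
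$$\Delta \hat H\Delta^{-1}=\begin{pmatrix}\hat H_{11}&\hat H_{12}/\delta\\ \delta \hat H_{21}&\hat H_{22}\end{pmatrix},$$
where $\hat H$ is a product with the fixed axes.

Suppose nonzero solutions exist along a sequence $\delta\to0$. By Lemma 2, some $\hat H_{12}$ is nonzero. Rescale $w$ so that the largest coefficient of the polynomials $\hat H_{12}/\delta$, over all groups, has modulus one. Then every $\hat H_{12}$ tends to zero.

The map from a group's polynomials to $\hat H_{12}$ is weighted homogeneous and, by Lemma 2, vanishes only at zero. Compactness of the weighted unit sphere therefore gives $\hat H\to I$.

In the limit we obtain a solution in which each group is a single factor $I+\chi N_c$. The polynomials $\chi$ vanish at $0$, are not all zero, and have total degree at most $R$. We show that this is impossible.

*Case $m\ge1$.* Expression (6) is a product of scalars. The two end groups contribute
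$$\langle u_1^\perp|J_{v_0}\pm\chi_0N_c|u_1\rangle,\qquad \langle u_m|J_e\pm\chi_mN_c|u_m^\perp\rangle .$$
For $\det \hat G=1$, the entries $\langle\alpha|\hat G^{-1}|\alpha'\rangle$ and $\langle\alpha'^\perp|\hat G|\alpha^\perp\rangle$ agree up to a fixed phase. So, up to a phase, each inner group contributes $\langle u_{j+1}^\perp|I+\chi_jN_c|u_j^\perp\rangle^2$.

By the choice of centres,
$$\mathcal P=\mathcal P(0)\prod_{j=0}^mX_j^{\nu_j},\qquad X_j=1+a_j\chi_j,$$
with $\mathcal P(0)\ne0$, $a_j\ne0$ and $\nu_j\in\{1,2\}$.

We now differentiate, as in the proof of the Mason–Stothers theorem. Since $w^R$ divides $\mathcal P'$ and $X_j(0)=1$, it also divides $\sum_j\nu_jX_j'\prod_{i\ne j}X_i$. This sum has degree less than $R$, so it is zero. Hence $\mathcal P$ is constant and every $\chi_j$ is zero, a contradiction.

*Case $m=0$.* Denote the two polynomials by $\chi_0,\chi_1$ and the two centres by $c,c'$. Then
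$$\mathcal P=\operatorname{tr}\big[(J_e\pm\chi_1N_{c'})(J_{v_0}\pm\chi_0N_c)\big]=\mathcal P(0)+a_0\chi_0+a_1\chi_1+a_2\chi_0\chi_1 .$$
All three $a_i$ are nonzero because $v_0\notin\{e,e^\perp\}$. So $\mathcal P$ is nonconstant and has degree at most $R$, again a contradiction. ∎

We call the word *generic* if its pair axes satisfy the condition of Section V B and Lemma 4. Arbitrarily small changes of these axes make any word generic, with the same output.

**Proposition 5.** For a generic word with $R\geq1$, put $\sigma=\max_{j\le R}|\gamma_j|^{1/j}$. There is a constant $C$ such that, for $(\omega,t)$ near $(\omega^\circ,0)$, $t\ne0$ and $\lambda\in[0,1]$,
$$\sigma>0,\qquad |\gamma_j|\le C\sigma^j\quad(1\le j\le D).\tag{7}$$

*Proof.* Otherwise there is a sequence along which (7) fails with $C\to\infty$. Along a subsequence, $\gamma_j/\varepsilon^j$ converges to the coefficient of $w^j$ in (6). By Lemma 4, one of the first $R$ limits is nonzero. Thus $\sigma/\varepsilon$ is bounded below and $\gamma_j=O(\varepsilon^j)$, a contradiction. ∎

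### D. Moving the whole series

We must also set the low coefficients correctly, even when $f$ touches $\pm1$. Call $g$ *admissible* if $\|g\|_\infty<1$ and, for each choice of sign, $1\pm g$ and $1\pm f$ have no common zero in $\mathbb C\setminus\{0\}$. Admissible polynomials are dense in every $\mathcal K_j$: shrink $g$ slightly and add a small constant.

**Proposition 6.** Let the word be generic and let $g\in\mathcal K_{m+R}$ be admissible. For all sufficiently small $s>0$, any given neighbourhood of the word contains a word with output
$$(1-s)f+sg+o(s).$$

*Proof.* Write $p^\circ=(1+f)/2$ and $p_s=(1-s)p^\circ+s(1+g)/2$.

*Step 1: factoring nearby circuits.* Take $\lambda=1$ and write $\psi=(P,Q)^T$. By Lemma 1 and the inverse function theorem, there is a unique smooth local factorization
$$P=z^i\tilde P(z)A_-(1/z)A_+(z).$$
Here $\tilde P$ is near $P^\circ$ and has degree $m$. The polynomials $A_\pm$ are near $1$, with $A_\pm(0)=1$, $\deg A_-\le i$ and $\deg A_+\le D-i$. Indeed, the differential of the product is triangular, because both extreme coefficients of $P^\circ$ are nonzero.

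Let $C_P=A_+\bar A_-$, where the bar conjugates coefficients. Then $|P|=|\tilde PC_P|$ on the circle, $C_P(0)=1$ and $\deg C_P\le D$. Do the same for $Q$. Each nearby circuit thus gives a quadruple $X=(\tilde P,\tilde Q,C_P,C_Q)$ near $X^\circ=(P^\circ,Q^\circ,1,1)$.

*Step 2: identifying a quadruple.* Let $\mathcal V$ be the real space of pairs of polynomials $(\dot P,\dot Q)$, of degree at most $m$, such that
$$\operatorname{Re}(\overline{P^\circ}\dot P+\overline{Q^\circ}\dot Q)=0\quad\text{on the circle}.$$
Consider the reversed polynomials $z^m\overline{P^\circ}$ and $z^m\overline{Q^\circ}$. They have degree $m$ and do not vanish at $0$. They have no other common root either, since $|P^\circ|^2+|Q^\circ|^2=1$. By Bézout's identity, the displayed expression ranges over all of $\mathcal T_m$ as $(\dot P,\dot Q)$ ranges over all pairs. Hence $\dim\mathcal V=4(m+1)-(2m+1)=2m+3$.

Let $\pi$ be the orthogonal projection onto $\mathcal V$. Define $\Psi(X)$ to consist of three items:

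1. the function $|\tilde PC_P|^2+|\tilde QC_Q|^2$;
2. the coefficients of $z^{-m-1},\dots,z^{-L}$ in $|\tilde PC_P|^2$;
3. the vector $\pi(\tilde P,\tilde Q)$.

The differential of $\Psi$ at $X^\circ$ is injective. To see this, take a vector in its kernel. Item 2 says that $p^\circ\operatorname{Re}\dot C_P$ has degree at most $m$, which forces $\dot C_P=0$. Item 1 then gives $\dot C_Q=0$ in the same way, and next $(\dot P,\dot Q)\in\mathcal V$. Item 3 makes this pair zero. Therefore $\Psi$ is injective near $X^\circ$.

At $t=0$ we have $(\tilde P,\tilde Q)^T=E_{u_m}\cdots E_{u_1}|v_0\rangle$. This is an immersion in $\omega$: one reads $u_m$ from the top coefficient, removes $E_{u_m}$, and continues. Its differential maps into $\mathcal V$, hence onto $\mathcal V$.

The implicit function theorem now gives a continuous function $\omega(t,\xi)$, defined near $(0,\pi(P^\circ,Q^\circ))$, for which the circuit satisfies $\pi(\tilde P,\tilde Q)=\xi$.

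*Step 3: factoring the targets.* For $\zeta\in\mathbb C^{D-R}$ with $|\zeta|\le\eta s$, put
$$p_{s,\zeta}=p_s+2\operatorname{Re}\sum_j\zeta_jz^{-(m+R+j)}=(1-s)p^\circ+sq .$$
Fix $\eta>0$ so small that $0<q<1$ on the circle, $q$ is bounded away from zero near the roots of $p^\circ$, and $1-q$ is bounded away from zero near the roots of $1-p^\circ$. This is possible because $g$ is admissible.

For small $s$, the polynomial $z^Lp_{s,\zeta}$ has $D$ roots near $0$, $D$ roots near $\infty$, and $2m$ roots near those of $z^mp^\circ$. None lies on the circle, and they are paired by $z\mapsto1/\bar z$.

The last $2m$ roots are simple. At a double root we would have $(p^\circ)'/p^\circ=q'/q$. The left side is large near a root of $p^\circ$, while the right side is bounded. These roots are therefore continuous functions of $\zeta$ on the ball $|\zeta|\le\eta s$.

Choose one root from each of the $m$ pairs so that the chosen roots approach those of $P^\circ$, with multiplicity. This is possible because $p^\circ=|P^\circ|^2$. Let $C_P$ have the roots near $\infty$, with $C_P(0)=1$. Let $\tilde P$ have the chosen roots, with leading coefficient the positive multiple of that of $P^\circ$ for which $|\tilde PC_P|^2=p_{s,\zeta}$.

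Repeat this construction for $1-p_{s,\zeta}$. We obtain quadruples $X_s(\zeta)$ that are continuous in $\zeta$ and tend uniformly to $X^\circ$ as $s\to0$. Let $\xi_s(\zeta)$ be item 3 of $\Psi(X_s(\zeta))$.

*Step 4: matching the high coefficients.* If $R=0$, then $D=0$, and Step 2 shows that $\omega(0,\xi_s)$ realizes $p_s$ exactly. Suppose $R\ge1$.

Write $\gamma'=(\gamma_1,\dots,\gamma_R)$ and $\gamma''=(\gamma_{R+1},\dots,\gamma_D)$. Let $b_s=O(s)$ be the vector of coefficients of $p_s$ at $z^{-m-1},\dots,z^{-m-R}$. In a fixed chart, put
$$\omega_\lambda=(1-\lambda)\omega^\circ+\lambda\,\omega(t,\xi_s(\zeta)).$$
Fix a small $\tau>0$. On the domain $|t|\le\tau$, $|\zeta|\le\eta s$, consider the homotopy
$$\Phi_\lambda(t,\zeta)=\big(\gamma'(\omega_\lambda,t,\lambda)-b_s,\ \ \zeta-\lambda\gamma''(\omega_\lambda,t,\lambda)\big).$$

For small $s$ it has no zero on the boundary. On $|t|=\tau$, Proposition 5 and compactness bound $|\gamma'|$ below, independently of $s$. At any zero we have $\sigma=O(s^{1/R})$, so (7) gives
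$$|\zeta|=O(s^{1+1/R})<\eta s.\tag{8}$$

At $\lambda=0$, the map $t\mapsto\gamma'(\omega^\circ,t,0)$ is holomorphic and vanishes in the ball only at $t=0$. A holomorphic map $\mathbb C^R\to\mathbb C^R$ has positive local degree at an isolated zero [19]. Thus $\Phi_0$ has positive Brouwer degree, and by homotopy invariance $\Phi_1$ has a zero.

At this zero, the quadruple of the circuit and $X_s(\zeta)$ have the same image under $\Psi$. By Step 2 they are equal, so the circuit has $p=p_{s,\zeta}$. Estimate (8) gives the required output. Taking $\tau$ and then $s$ small puts the word in the prescribed neighbourhood. ∎

## VII. RESULTS

### A. Local minima

**Theorem 7.** Let $W$ be a local minimum of a convex loss $\mathcal L$ that is finite near $f_W$. Suppose $f_W\not\equiv\pm1$, and let $m=\deg f_W$. Then
$$\mathcal L(f_W)\le\mathcal L(g)\qquad\text{for every }g\in\mathcal K_{\lceil (L+m)/2\rceil}.\tag{9}$$
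For the least-squares error, a local minimum with $f_W\equiv\pm1$ has zero error. Hence every local minimum of (2) satisfies
$$\mathcal L(f_W)\le\min_{g\in\mathcal K_{\lceil L/2\rceil}}\mathcal L(g).\tag{10}$$

*Proof.* A nearby word with the same output is also a local minimum, so we may assume the word is generic.

Suppose some $g$ violates (9). By (4), $g\in\mathcal K_{m+R}$. A convex function is locally Lipschitz on any open set where it is finite. Move $g$ toward $f_W$ along their segment until it enters such a neighbourhood, and then perturb it to be admissible. We still have $\mathcal L(g)<\mathcal L(f_W)$.

Proposition 6 and convexity give arbitrarily close circuits with loss at most
$$\mathcal L(f_W)-s\big(\mathcal L(f_W)-\mathcal L(g)\big)+o(s).$$
This is smaller than $\mathcal L(f_W)$ for small $s$, a contradiction.

If $f_W\equiv1$, Lemma 1 shows that $m=0$, $v_0=e$, and every hold lies in $\{e,e^\perp\}$. Tilting $v_0$ alone produces all constants slightly below $1$. These reduce (2) unless $y=1$ almost surely. The case $f_W\equiv-1$ is symmetric. ∎

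### B. Trigonometric interpolation

**Theorem 8.** Consider the least-squares error with labels $y=g(x)$.

(a) If $g\in\mathcal K_K$ and $L\ge2K-1$, every local minimum has zero error, for any distribution of inputs.

(b) If $K\le L\le2K-2$ and $g(x)=\cos Kx$, there is a spurious local minimum. This holds for uniform inputs and for any equispaced sample of at least $2L+1$ points.

*Proof.* Part (a) follows from (10).

For (b), put $k=\lfloor L/2\rfloor$ and $d=\lceil L/2\rceil$, so that $d<K$. Take the word
$$v_0=v_1=\dots=v_k=|+\rangle,\qquad v_{k+1}=\dots=v_L=|-\rangle .$$
Up to phases, this is the circuit with Pauli $X$ gates at positions $0$ and $k$, a Hadamard gate at position $L$, and identities elsewhere. Its output is $0$.

We choose coordinates $(\phi,t)$ on a full neighbourhood of this word. Let $\phi=(v_0,\dots,v_k)$, with base value $\phi^\circ$. For $1\le j\le k$, let $t_j$ displace $v_{2k+1-j}$ from $v_j^\perp$ by the matrix $S$ with $\lambda=1$. If $L$ is odd, let $t_0$ displace $v_L$ from $v_0^\perp$ in the same way. Thus $t\in\mathbb C^d$, and the output $f$ is constant when $t=0$. We need three facts about its expansion in $t$.

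*The linear term has degree at most $d$, for every $\phi$.* Divide the product of the first $2k$ factors by $z^k$. Its derivative in $t_j$, for $j\geq1$, is $A^{-1}XA$, where $A=E_{v_{j-1}}\cdots E_{v_1}$ and $X$ contains only the powers $z^{-1},1,z$. This has degree at most $j\le k$. If $L$ is odd, conjugation by the last factor adds at most one, and $t_0$ contributes degree at most one.

*At $\phi^\circ$ the linear term determines $t$.* In the frame $(|+\rangle,|-\rangle)$, the output is twice the real part of the $(1,2)$ entry of the state projector. To first order, each $t_j$ contributes $-t_j(1-z^{-1})$ to this entry, multiplied by $z^{-1}$ for each block that encloses it. Relabelling the parameters as $\hat t_0,\dots,\hat t_{d-1}$, we get
$$f=-2\operatorname{Re}\Big[(1-z^{-1})\sum_{j=0}^{d-1}\hat t_jz^{-j}\Big]+O(|t|^2).$$
The coefficients of $z^{-1},\dots,z^{-d}$ in the linear term determine $t$. Hence $\|f\|_2^2\ge\kappa|t|^2$ near $(\phi^\circ,0)$, for some $\kappa>0$.

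*At $\phi^\circ$ the quadratic term vanishes.* Conjugation by $\operatorname{diag}(1,-1)$ in this frame fixes $\phi^\circ$, sends $t$ to $-t$, and sends $Z$ to $-Z$. So $f$ is odd in $t$.

By the first and third facts, the coefficients of $f$ above degree $d$ are $O\big((|\phi-\phi^\circ|+|t|)\,|t|^2\big)$. Since $K>d$,
$$\|f-g\|_2^2-\|g\|_2^2=\|f\|_2^2-2\langle f,g\rangle\ge\kappa|t|^2-o(|t|^2)\ge0$$
in a neighbourhood of the word. It is therefore a local minimum, with error $1/2$. The global minimum is $0$ because $g\in\mathcal K_L$. Equispaced samples of at least $2L+1$ points give the same inner product on $\mathcal T_L$. ∎

Targets with spurious minima are exceptional, as the next theorem shows.

**Theorem 9.** Fix any $L$ and any inputs $x_1,\dots,x_n$, at least $2L+1$ of which are distinct modulo $2\pi$. For Lebesgue-almost every label vector $y\in[-1,1]^n$, every local minimum of the least-squares error is global.

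*Proof.* The sample inner product is positive definite on $\mathcal T_L$. Let $y_j$ be the orthogonal projection of $y$ onto $\mathcal T_j$.

Let $f$ be the output of a spurious local minimum, and let $m$ be its degree. By Theorem 7, $f\not\equiv\pm1$, $m\le L-2$, and $f$ is optimal in $\mathcal K_{m+1}$. In particular, $f$ is the nearest point of $\mathcal K_m$ to $y_m$, so it is determined by $y_m$.

By optimality in $\mathcal K_{m+1}$, the functional $\langle y_{m+1}-f,\cdot\rangle$ on $\mathcal T_{m+1}$ lies in the normal cone of $\mathcal K_{m+1}$ at $f$. It is therefore a linear combination of evaluations at points where $|f|=1$.

There are at most $2m$ such points, and their evaluations are linearly independent on $\mathcal T_m$. So the functional is determined by its restriction $\langle y_m-f,\cdot\rangle$ to $\mathcal T_m$. Thus $y_m$ determines $y_{m+1}$.

For each $m$, the exceptional labels form a semialgebraic set. We have shown that it meets each translate of the plane $\mathcal T_{m+1}\ominus\mathcal T_m$ in at most one point. By Fubini's theorem it has measure zero. ∎

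Theorem 7 also gives explicit answers for two test signals of [1]. Take uniform inputs, and scale the signal so that it and all its Fourier partial sums are bounded by one. By (9), a local minimum of degree $m$ equals the partial sum of order $\lceil(L+m)/2\rceil$. The harmonics of the signal from $m+1$ to that order must therefore vanish.

- The sawtooth has no vanishing harmonic of positive order, so every local minimum is global.
- The square wave has no two consecutive vanishing harmonics of positive order, so every local minimum equals the partial sum of order $L-1$ or $L$.

### C. Classifiers

The hinge and cross-entropy losses are convex in $f$, so (9) applies to them. For least squares there is also a guarantee for arbitrary labels. Given $n\geq2$ equispaced inputs with labels $y_j\in[-1,1]$, put
$$g(x)=\sum_{j=1}^ny_j\left(\frac{\sin(n(x-x_j)/2)}{n\sin((x-x_j)/2)}\right)^2 .$$
These Fejér weights are nonnegative, sum to one, and have degree $n-1$. Thus $g\in\mathcal K_{n-1}$ and $g(x_j)=y_j$. By Theorem 8(a), when $L\ge2n-3$ every local minimum reproduces all the labels exactly, including labels $\pm1$.

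## VIII. DISCUSSIONS

The ratio between $L$ and $K$ has a simple origin. Two layers that cancel remove two harmonics from the spectrum, and a small perturbation is guaranteed to restore independent control of one. In the worst case almost all layers cancel in pairs. Adding layers, as done in [1], thus guarantees one further harmonic for every two layers, and Theorem 8(b) shows that no better guarantee holds for all signals.

Theorem 9 covers the sampling scheme of [9], which uses $2L+1$ equispaced inputs. For generic targets in that setting, a stalled run with nonoptimal error cannot be at a local minimum. This agrees with the explanation through poor conditioning given there.

The theorems also give convergence for a simple form of local search. Fix any radius $\delta>0$. At each step, propose gates uniformly from the ball of radius $\delta$ around the current ones, and accept them if the least-squares error decreases. Other steps that do not increase the error may be inserted freely.

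Let $a$ exceed the error of every local minimum. The set where the error is at least $a$ is compact, and each of its points has an open set of better points within distance $\delta/2$. By compactness, a proposal from this set lowers the error by a fixed amount with probability bounded below. The search therefore leaves the set almost surely. From any initial gates, its limiting error obeys (10), and it equals the global minimum under Theorem 8(a) or Theorem 9.

We prove no convergence rate, and no convergence theorem for plain gradient descent. The descent in Proposition 6 can appear only at high order, so it may be very slow.

## IX. CONCLUSION

We have strengthened the Fourier description of the single-qubit re-uploading model into a bound on every local minimum of its training error. The depth $2K-1$ is the exact threshold from which all signals of degree $K$ are free of spurious local minima. For almost all labels on at least $2L+1$ distinct inputs, there are none at depth $L$. Extensions to several qubits, several input variables and trainable scaling factors remain open, as do bounds on the training time.
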